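\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Weighted frequent hypercyclicity and Gaussian measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ernst and Mouze proved that the Frequent Hypercyclicity Criterion implies frequent
hypercyclicity for certain weighted densities. We show that perfectly spanning
unimodular eigenvectors suffice, and that every monotone weight with
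$\alpha_n=o(\alpha_1+\dots+\alpha_n)$ is allowed. Moreover the conclusion holds almost
everywhere for a suitable invariant Gaussian measure, which gives the exact frequencies
of visits. For this class of operators, no other monotone weight is allowed. Under the
criterion the measure may be taken strongly mixing instead of Gaussian, whereas for
measures with both properties the limit is the weight $e^{k/\log k}$. Finally, Gaussian
ergodicity on $\ell^p$ implies the conclusion of Ernst and Mouze exactly when $p\le2$.
\end{abstract}
\maketitle

\section{Introduction}

Frequent hypercyclicity goes back to Bayart and Grivaux \cite{BG1}, and has been tied to
ergodic theory from the start. Let $X\neq\{0\}$ be a separable Fr\'echet space and let
$T$ be a continuous linear operator on $X$. We write $\N=\{1,2,\dots\}$ and
$N(x,U)=\{n\in\N:T^nx\in U\}$. A vector $x$ is \emph{frequently hypercyclic} when
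$N(x,U)$ has positive lower density for each non-empty open set $U$, and so is $T$ when
such a vector exists. The usual test is the Frequent Hypercyclicity Criterion
\cite{BG1,BoGE}, called \emph{the criterion} below.

\begin{theorem}\label{crit}
Suppose that $X_0$ is dense in $X$ and that $S:X_0\to X_0$ is a map such that, for each
$y\in X_0$, we have $TSy=y$ and both series $\sum_nT^ny$ and $\sum_nS^ny$ converge
unconditionally. Then $T$ is frequently hypercyclic.
\end{theorem}

Ernst and Mouze \cite{EM1} used weighted densities to measure how much more these
hypotheses give. Let $(\alpha_k)$ be a positive sequence with divergent sum, and put
\[
\varphi(n)=\sum_{k\le n}\alpha_k,\qquad h(n)=\frac{\varphi(n)}{\alpha_n},\qquad
\underline d_A(E)=\liminf_{n\to\infty}\frac1{\varphi(n)}\sum_{k\le n}\alpha_k\one_E(k).
\]
Here $A=(\alpha_k/\varphi(n))_{k\le n}$ is the associated \emph{admissible matrix}.
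Replacing the lower density by $\underline d_A$ defines \emph{$A$-frequent
hypercyclicity}. For the usual weights, the $n$th row of $A$ essentially sees the last
$h(n)$ integers before $n$, so the notion is strong when $h$ grows slowly. The main
theorem of \cite{EM1} states that the criterion implies $\widetilde B_s$-frequent
hypercyclicity for $s\ge2$, where $\widetilde B_s$ has weights
$\exp(k/(\log k\,\log^{(s)}k))$ and $\log^{(s)}$ is the iterated logarithm. In
\cite{EM2} the same authors reached the matrices $B_1$ and $\widetilde D_s$, with weights
$\exp(k/\log k)$ and $\exp(k/\log^{(s)}k)$. They also showed that no operator is
frequently hypercyclic for the weights $e^k$. Their proofs, like the abstract criterion
of B\`es, Menet, Peris and Puig \cite{BMPP}, build one vector from well separated sets
of integers, and use the two series of Theorem \ref{crit} in an essential way.

There is a second source of frequently hypercyclic operators. On a complex space, call
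$T$ \emph{perfectly spanning} if, for every countable subset $D$ of the unit circle $\T$,
the eigenvectors with eigenvalues in $\T\setminus D$ span a dense subspace. This is
strictly weaker than the criterion, and does not even imply topological mixing
\cite{BaG}. After the work of Bayart and Grivaux \cite{BG1,BG2} and of Grivaux \cite{Gr},
Bayart and Matheron \cite{BM} proved that such an operator has an ergodic Gaussian
measure with full support. Birkhoff's theorem then gives the natural density of the
visits of almost every orbit, but it says nothing about the densities above.

Our main result (Theorem \ref{main}) strengthens the theorems of Ernst and Mouze in the
hypothesis, in the range of densities and in the conclusion. It contains the following
statement.

\begin{quote}\itshape
Let $T$ be perfectly spanning, and let $(\alpha_k)$ be eventually monotone with
$h(n)\to\infty$. There is an ergodic Gaussian measure $\mu$ with full support such that
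$\mu$-almost every $x$ satisfies $\underline d_A(N(x,U))\ge\mu(U)$ for all open sets $U$,
with equality if $\mu(\partial U)=0$.
\end{quote}

The theorem applies in fact to every strongly regular summability matrix, and also along
polynomial times or primes. We do not characterize all the matrices for which it holds,
but for monotone weights the answer is complete: all perfectly spanning operators are
$A$-frequently hypercyclic if and only if $h(n)\to\infty$ (Theorem \ref{sharp}). Nor can
the eigenvectors be replaced by an ergodic Gaussian measure on a general space: on
$\ell^p$ this is possible exactly when $p\le 2$ (Theorem \ref{lp}).

The criterion is also known to give strongly mixing measures \cite{MP}, and even Gaussian
ones \cite{BM}. We show that under the criterion the word ``Gaussian'' above can be
replaced by ``strongly mixing'' (Proposition \ref{mixing}). Asking for both creates a
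barrier. On Hilbert space, and for regular weights, the $A$-frequently hypercyclic
vectors carry a strongly mixing Gaussian measure if and only if
$\liminf h(n)/\log n>0$ (Theorem \ref{threshold}). Thus $\widetilde B_s$ and $B_1$ are
within reach of such measures, and $\widetilde D_s$ is not for $s\ge2$.

Section \ref{prelim} collects the facts we need on summability matrices and eigenvectors.
The Gaussian measure is built in Section \ref{gauss}, and strongly mixing measures are
studied in Section \ref{further}. Section \ref{examples} contains two counterexamples.

\section{Densities and eigenvectors: preliminary results}\label{prelim}

Fix an increasing sequence $(p_j)$ of seminorms defining the topology of $X$, and the
$F$-norm $\rho=\sum_j2^{-j}\min(1,p_j)$. Weak convergence of Borel probability measures
on $X$ is metrized by $\beta(\mu,\nu)=\sup_\psi|\int\psi\,d\mu-\int\psi\,d\nu|$, where
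$\psi$ ranges over the functions which are $1$-Lipschitz for $\rho$. The distance between
the laws of two random vectors $Y,Y'$ is at most $\E\rho(Y-Y')$. Gaussian measures are
always centred. Such a measure has full support when every non-zero continuous
real-linear functional has positive variance \cite[Section 3.6]{Bog}.

By a \emph{matrix} we mean $M=(m_{n,k})_{n,k\ge1}$ with non-negative entries, rows of sum
$1$ and columns tending to $0$. (Normalizing the rows of a non-negative regular matrix
does not change its densities.) The densities $\underline d_M(E)$ and $\overline d_M(E)$
are the lower and upper limits of $\sum_km_{n,k}\one_E(k)$. For admissible matrices we
shall often use the identity
\begin{equation}\label{prod}
\frac{\varphi(a)}{\varphi(b)}=\prod_{a<k\le b}\Big(1-\frac1{h(k)}\Big).
\end{equation}

\begin{definition}
Put $M_n(x)=\sum_km_{n,k}\delta_{T^kx}$. A $T$-invariant Borel probability measure $\mu$
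is \emph{$M$-ergodic} if $M_n(x)\to\mu$ weakly for $\mu$-almost every $x$.
\end{definition}

\begin{lemma}\label{port}
An $M$-ergodic measure $\mu$ is ergodic, and $\mu$-almost every $x$ satisfies
\[
\mu(U)\le\underline d_M(N(x,U))\le\overline d_M(N(x,U))\le\mu(\overline U)
\quad\text{for all open sets }U.
\]
In particular, if $\mu$ has full support, almost every vector is $M$-frequently
hypercyclic.
\end{lemma}

\begin{proof}
The inequalities are the portmanteau theorem. If $T^{-1}B=B$ and $\psi$ is bounded and
continuous, then
$\int_B\psi\,d\mu=\int_B\sum_km_{n,k}\psi\circ T^k\,d\mu\to\mu(B)\int\psi\,d\mu$. Hence
$\mu(B\cap\cdot)=\mu(B)\mu$, and $\mu(B)\in\{0,1\}$.
\end{proof}

\begin{definition}
The matrix $M$ is \emph{strongly regular} if $v_n=\sum_k|m_{n,k}-m_{n,k-1}|\to0$, where
$m_{n,0}=0$. For any matrix $M$, we let $D(M)$ be the set of $\lambda\in\T$ for which
$\sum_km_{n,k}\lambda^k$ does not tend to $0$.
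\end{definition}

The next observation is due to Lorentz \cite{Lo}.

\begin{lemma}\label{lorentz}
If $|a_k|\le1$ and $|\frac1L\sum_{l=0}^{L-1}a_{k+l}-a|\le\varepsilon$ for all $k$, then
$|\sum_km_{n,k}a_k-a|\le\varepsilon+Lv_n$. In particular $D(M)=\{1\}$ when $M$ is
strongly regular.
\end{lemma}

\begin{proof}
Shifting $(a_k)$ by one step changes $\sum_km_{n,k}a_k$ by at most $v_n$. Average over
the shifts by $0,\dots,L-1$. For the last assertion take $a_k=\lambda^k$ and $a=0$.
\end{proof}

\begin{example}\label{ex}
\begin{enumerate}
\item If $(\alpha_k)$ is eventually monotone and $h(n)\to\infty$, then $A$ is strongly
regular, because $v_n\le(C+2\alpha_n)/\varphi(n)$. This covers $\widetilde B_s$, $B_1$
and $\widetilde D_s$, for which $h(n)$ is equivalent to $\log n\log^{(s)}n$, $\log n$ and
$\log^{(s)}n$ respectively.
\item Averaging over any sequence of intervals whose lengths tend to infinity gives a
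strongly regular matrix.
\item Countably many strongly regular matrices can be treated as one. Delete finitely
many rows of the $i$th matrix so that $v_n\le1/i$ on the others, and enumerate all the
remaining rows.
\item Let $M$ be strongly regular, and let $P:\N\to\N$ be a non-constant polynomial with
integer coefficients. Move the mass $m_{n,k}$ from $k$ to $P(k)$. For the resulting
matrix $M'$, the set $D(M')$ consists of roots of unity, by Lemma \ref{lorentz} and
Weyl's estimate for polynomial exponential sums. By Vinogradov's theorem, the same is
true for Ces\`aro means along the primes.
\item For Ces\`aro means along any strictly increasing sequence of positive integers,
$D(M)$ is Lebesgue-null, by Weyl's metric theorem \cite[Chapter 1, Theorem 4.1]{KN}.
\end{enumerate}
\end{example}

From now on $\mathcal I$ denotes either the family of countable subsets of $\T$ or the
family of Lebesgue-null subsets. Call $(\lambda_1,\dots,\lambda_k)\in\T^k$
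\emph{$M$-independent} if $\lambda_1^{a_1}\cdots\lambda_k^{a_k}\notin D(M)$ for all
$a\in\Z^k\setminus\{0\}$. Since $1\in D(M)$, the $\lambda_j$ are then distinct.

\begin{lemma}\label{weyl}
If $(\lambda_1,\dots,\lambda_k)$ is $M$-independent, the measures
$\sum_lm_{n,l}\delta_{(\lambda_1^l,\dots,\lambda_k^l)}$ converge weakly to the Haar
measure of $\T^k$. If $D(M)\in\mathcal I$, an $M$-independent tuple (possibly empty)
remains so after adjoining any $\lambda$ outside a set of $\mathcal I$.
\end{lemma}

\begin{proof}
For the first assertion, test on characters. In the second, the excluded set is a
countable union of sets $\{\lambda:\zeta\lambda^a\in D(M)\}$ with $\zeta\in\T$ and
$a\ne0$.
\end{proof}

An operator on a complex space is \emph{$\mathcal I$-spanning} if
$\bigcup_{\lambda\in\T\setminus D}\ker(T-\lambda)$ spans a dense subspace for each
$D\in\mathcal I$. Under the criterion, for $y\in X_0$ and $n\ge0$, we put $y_n=T^ny$ and
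$y_{-n}=S^ny$, so that $Ty_n=y_{n+1}$ for all $n\in\Z$. The following fact is well known.

\begin{lemma}\label{critspan}
An operator satisfying the criterion on a complex space is $\mathcal I$-spanning for both
choices of $\mathcal I$.
\end{lemma}

\begin{proof}
For $y\in X_0$ and $\lambda\in\T$, the vector $\sum_{n\in\Z}\lambda^{-n}y_n$ lies in
$\ker(T-\lambda)$. If $f\in X^*$ vanishes on almost all these kernels, the absolutely
convergent series $\sum_nf(y_n)\lambda^{-n}$ vanishes almost everywhere. So $f(y)=0$ for
all $y\in X_0$, and $f=0$.
\end{proof}

\section{Perfectly spanning eigenvectors: a Gaussian construction}\label{gauss}

Until Theorem \ref{main}, $X$ is complex, $T$ is $\mathcal I$-spanning and
$D(M)\in\mathcal I$. Repeatedly splitting eigenvectors into nearby ones is the method of
\cite{Gr} and \cite{BM}. Here we split only one eigenvector at a time, and its
coefficient is a small Brownian increment. The change in the orbit is then small at
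\emph{all} times, so no information is needed on the rows of $M$ which see the splitting
take place. We begin with a standard Lindel\"of argument (see \cite{Gr,GM}).

\begin{lemma}\label{kernel}
There is a set $Z\subset\mathcal E=\{(\lambda,u)\in\T\times X:Tu=\lambda u\}$ such that
\begin{enumerate}[(a)]
\item the second coordinates of the points of $Z$ span a dense subspace of $X$;
\item for each $D\in\mathcal I$, the points $(\lambda,u)\in Z$ with $\lambda\notin D$ are
dense in $Z$;
\item $(\lambda,cu)\in Z$ whenever $(\lambda,u)\in Z$ and $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove from $\mathcal E$ all relatively open sets whose projection on $\T$ belongs to
$\mathcal I$, and call $Z$ what is left. Clearly (c) holds. Countably many of these open
sets have the same union, so the removed part projects onto some $D_0\in\mathcal I$.
Every point of $\mathcal E$ with $\lambda\notin D_0$ lies in $Z$, which gives (a).
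Finally, a neighbourhood in $\mathcal E$ of a point of $Z$ cannot project into
$D\cup D_0$, which gives (b).
\end{proof}

Let $I_1=[0,1)$. For $k=2^q+i$ with $q\ge0$ and $1\le i\le2^q$, let $I_k$ be the right
half of $[(i-1)2^{-q},i2^{-q})$. Let $t_k$ be the left endpoint of $I_k$. The points
$t_1,\dots,t_k$ cut $[0,1)$ into half-open intervals $J_{k,1},\dots,J_{k,k}$ of length at
most $2/k$, where $J_{k,j}$ starts at $t_j$. For $k\ge2$, the interval $I_k=J_{k,k}$ is
the right half of $J_{k-1,k^-}$ for a unique index $k^-<k$. The map $k\mapsto k^-$ takes
every value infinitely often, and $k^-=1$ exactly when $k=2^q+1$.

Given vectors $u_1=0,u_2,u_3,\dots$, put $\Delta_k=u_k-u_{k^-}$. By induction on $k$,
every finitely additive scalar function $V$ of intervals satisfies
\begin{equation}\label{abel}
\sum_{j=1}^kV(J_{k,j})u_j=\sum_{i=2}^kV(I_i)\Delta_i .
\end{equation}
Let $W(J)$ be the increment over $J$ of a complex Brownian motion, with
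$\E|W(J)|^2=|J|$. Let $(\chi_j)$ be independent variables, uniform on $\T$ and defined on
another probability space. We set
\[
\Xi_k=\sum_{j=1}^kW(J_{k,j})u_j,\qquad
\nu_k=\text{the law of }\sum_{j=1}^k\chi_jW(J_{k,j})u_j\text{ for fixed }W.
\]
Thus $\nu_k$ is a random measure.

\begin{lemma}\label{choice}
There are $(\lambda_k,u_k)\in\mathcal E$, with $u_1=0$ and
$\overline{\operatorname{span}}\{u_k\}=X$, and strictly increasing sequences of integers
$(n_k)$ and $(L_k)$, such that
\begin{gather}
p_k(T^l\Delta_k)\le2^{-k}\qquad(k\ge2,\ 0\le l\le L_{k-1}),\label{c1}\\
\PP\Big(\sup_{n\ge n_k}\beta(M_n(\Xi_k),\nu_k)>1/k\Big)\le2^{-k},\label{c2}\\
\sum_{l>L_k}m_{n,l}\le1/k\qquad(n\le n_k).\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Let $(O_q)_{q\ge0}$ be a base of non-empty open subsets of $Z$. At step $k$ we choose
$(\lambda_k,u_k)$, then $n_k$, then $L_k$. We keep $(\lambda_1,\dots,\lambda_k)$
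$M$-independent, and this is the only constraint on $\lambda_1$. For $k\ge2$, Lemmas
\ref{weyl} and \ref{kernel} show that this constraint leaves a dense subset of $Z$ to
choose from. If $k^-\ne1$, take $(\lambda_k,u_k)$ in this subset, so close to
$(\lambda_{k^-},u_{k^-})\in Z$ that \eqref{c1} holds. If $k=2^q+1$, take a point
$(\lambda_k,u)$ of this subset in $O_q$, and put $u_k=cu$ with $c>0$ so small that
\eqref{c1} holds. These last choices ensure that the $u_k$ span a dense subspace.

Since $T^l\Xi_k=\sum_j\lambda_j^lW(J_{k,j})u_j$, Lemma \ref{weyl} gives
$M_n(\Xi_k)\to\nu_k$ as $n\to\infty$, for every path of $W$. So \eqref{c2} holds for
$n_k$ large, and then \eqref{c3} holds for $L_k$ large.
\end{proof}

By \eqref{c1}, the numbers $C_j=\sum_ip_j(\Delta_i)$ are finite. Each $u_k$ is a sum of
distinct $\Delta_i$, so $p_j(u_k)\le C_j$. As $\Delta_k$ is a difference of two
unimodular eigenvectors, we get
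\begin{equation}\label{unif}
p_j(T^l\Delta_k)\le2C_j\qquad\text{for all }k\ge2\text{ and }l\ge0.
\end{equation}
Brownian paths are continuous, so $W(I_k)\to0$ and we may define
\[
\Xi=\lim_k\Xi_k=\sum_{i\ge2}W(I_i)\Delta_i .
\]

\begin{lemma}\label{law}
The law $\mu$ of $\Xi$ is a $T$-invariant Gaussian measure with full support.
\end{lemma}

\begin{proof}
The coefficients of $\Xi_k$ are independent rotation invariant Gaussian variables. So the
law of $\Xi_k$ is Gaussian, and is invariant under $T$ and under unimodular scalars.
These properties pass to the limit. For $f\in X^*$ we have $\E|f(\Xi)|^2=\int_0^1|F|^2$,
where $F=\sum_if(\Delta_i)\one_{I_i}$. This series converges uniformly, so $F$ is
right-continuous, and $F(t_k)=f(u_k)$ by \eqref{abel}. If $f(\Xi)=0$ almost surely, it
follows that $f(u_k)=0$ for all $k$, hence $f=0$.
\end{proof}

\begin{lemma}\label{clt}
Almost surely, $\nu_k\to\mu$ weakly.
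\end{lemma}

\begin{proof}
Let $I$ be a dyadic interval. For large $k$, the variable
$\sum_{J_{k,j}\subset I}|W(J_{k,j})|^2-|I|$ is a sum of at most $k$ independent centred
variables with $L^4$-norms $O(1/k)$. Its fourth moment is $O(k^{-2})$, so it tends to $0$
almost surely. Fix a continuous path for which this holds for all $I$, and put
\[
V_k(I)=\sum_{J_{k,j}\subset I}\chi_jW(J_{k,j}).
\]
We have $\max_j|W(J_{k,j})|\to0$. By Lindeberg's theorem, $V_k(I)$ converges in law to a
rotation invariant complex Gaussian variable of variance $|I|$. Disjoint intervals give
independent variables. Hence, for fixed $l$, the law of $\sum_{j\le l}V_k(J_{l,j})u_j$
tends to the (unconditional) law of $\Xi_l$ as $k\to\infty$. By \eqref{abel}, this vector
differs from the vector defining $\nu_k$ by $\sum_{l<i\le k}V_k(I_i)\Delta_i$. For every
continuous seminorm $p$,
\[
\E_\chi\,p\Big(\sum_{l<i\le k}V_k(I_i)\Delta_i\Big)
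\le\Big(\sum_{j\le k}|W(J_{k,j})|^2\Big)^{1/2}\sum_{i>l}p(\Delta_i),
\]
and this tends to $0$ as $l\to\infty$, uniformly in $k$. Since the law of $\Xi_l$ tends
to $\mu$, the triangle inequality for $\beta$ concludes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $T$ be an $\mathcal I$-spanning operator on a separable complex Fr\'echet space, and
let $M$ be a matrix with $D(M)\in\mathcal I$. Then $T$ has an $M$-ergodic Gaussian
measure with full support.

In particular this holds if $T$ is perfectly spanning and $M$ is strongly regular, for
instance if $M$ is given by eventually monotone weights with $h(n)\to\infty$.
\end{theorem}

\begin{proof}
Let $k\ge j$ and $l\le L_{k+1}$. Applying \eqref{unif} to $\Delta_{k+1}$ and \eqref{c1}
to the later terms, we get
\[
p_j(T^l\Xi-T^l\Xi_k)\le2C_j|W(I_{k+1})|+\sum_{i\ge k+2}2^{-i}|W(I_i)|.
\]
Therefore $\varepsilon_k=\max_{l\le L_{k+1}}\rho(T^l\Xi-T^l\Xi_k)$ tends to $0$ almost
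surely. For $n_k\le n<n_{k+1}$, condition \eqref{c3} gives
$\beta(M_n(\Xi),M_n(\Xi_k))\le\varepsilon_k+1/(k+1)$. By \eqref{c2} and the
Borel--Cantelli lemma, almost surely, for all large $k$,
\[
\beta(M_n(\Xi),\mu)\le\varepsilon_k+\frac2k+\beta(\nu_k,\mu)\qquad(n_k\le n<n_{k+1}).
\]
Lemmas \ref{law} and \ref{clt} complete the proof.
\end{proof}

\begin{corollary}\label{corcrit}
Let $T$ satisfy the criterion on a real or complex separable Fr\'echet space, and let
$D(M)$ be Lebesgue-null. Then $T$ has an $M$-ergodic Gaussian measure with full support.
\end{corollary}

\begin{proof}
In the complex case use Lemma \ref{critspan}. In the real case the complexification of
$T$ satisfies the criterion, and we take the image of its measure under $x+iy\mapsto x$.
\end{proof}

By Lemma \ref{port} and Example \ref{ex}(3), there is thus one Gaussian measure for which
almost every vector is $\widetilde B_s$- and $\widetilde D_s$-frequently hypercyclic for
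all $s$ at once.

On a complex Banach space of cotype $2$, an operator with an ergodic Gaussian measure of
full support is perfectly spanning \cite[Theorem 4.1]{BG2}. So on these spaces our
hypothesis is also necessary.

\begin{corollary}\label{cotype}
For an operator $T$ on a separable complex Banach space of cotype $2$ and a matrix $M$
with $D(M)$ countable, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $T$ is perfectly spanning;
\item $T$ has an $M$-ergodic Gaussian measure with full support;
\item $T$ has an ergodic Gaussian measure with full support.
\end{enumerate}
\end{corollary}

\section{Further results: strongly mixing measures}\label{further}

Murillo-Arcila and Peris \cite{MP} obtained strongly mixing measures from the criterion
by mapping a Bernoulli shift into $X$. We follow this idea, using a uniquely ergodic
model of the shift.

\begin{proposition}\label{mixing}
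If $T$ satisfies the criterion and $M$ is strongly regular, then $T$ has a strongly
mixing $M$-ergodic measure with full support.
\end{proposition}

\begin{proof}
By Jewett's theorem \cite{Je}, a Bernoulli shift is isomorphic to a minimal uniquely
ergodic homeomorphism $R$ of the Cantor set $\Omega$. Its invariant measure $\PP$ is
non-atomic and has full support, and $R$ has no periodic points. By unique ergodicity and
Lemma \ref{lorentz},
\begin{equation}\label{ue}
\sum_km_{n,k}F\circ R^k\to\int F\,d\PP\quad\text{uniformly, for every }F\in C(\Omega).
\end{equation}
Fix $\omega_0\in\Omega$, and let $(z_q)$ list each point of a countable dense subset of
$X$ infinitely often. Starting from $\Psi_0=0$, we define continuous maps
$\Psi_q:\Omega\to X$ with $T\Psi_q=\Psi_qR$. Choose $y\in X_0$ with
$\rho(\Psi_{q-1}(\omega_0)+y-z_q)<2^{-q}$. Choose $r$ such that
$\rho(\sum_{n\in F}y_n)\le2^{-q}$ whenever $F\subset\{|n|>r\}$. For a clopen
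neighbourhood $O_q$ of $\omega_0$, put
\[
\Psi_q(\omega)=\Psi_{q-1}(\omega)+\sum_{n\in\Z}\one_{O_q}(R^{-n}\omega)y_n,
\qquad G_q=\bigcup_{|n|\le r}R^nO_q.
\]
The series converges uniformly, and $\rho(\Psi_q-\Psi_{q-1})\le2^{-q}+\one_{G_q}$. If
$O_q$ is small enough, then
\begin{enumerate}[(a)]
\item $\rho(\Psi_q-z_q)\le2^{1-q}$ on $O_q$;
\item $\PP(G_q)\le4^{-q}\min(1,\PP(O_1),\dots,\PP(O_{q-1}))$;
\item $\PP(\sup_n\sum_km_{n,k}\one_{G_q}\circ R^k>2^{-q})\le2^{-q}$.
\end{enumerate}
For (a), use continuity and arrange that $O_q\cap R^nO_q=\emptyset$ for $0<|n|\le r$.
Condition (b) holds because $\PP$ has no atoms. Once it holds, \eqref{ue} shows that all
but finitely many of the averages in (c) are at most $2^{-q}$ everywhere. This persists
when $O_q$ shrinks further, and Markov's inequality then handles the remaining averages.

By (b), $\Psi=\lim\Psi_q$ exists almost everywhere, and $T\Psi=\Psi R$. Its law $\mu$ is
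therefore invariant and strongly mixing. On the set $O_q\setminus\bigcup_{i>q}G_i$, which
has positive measure, we have $\rho(\Psi-z_q)\le3\cdot2^{-q}$. So $\mu$ has full support.
By (c) and the Borel--Cantelli lemma, for almost every $\omega$ and all large $q$,
\[
\sup_n\beta\big(M_n(\Psi(\omega)),M_n(\Psi_q(\omega))\big)\le\sum_{i>q}2^{1-i}.
\]
By \eqref{ue}, $M_n(\Psi_q(\omega))$ tends to the law of $\Psi_q$ as $n\to\infty$, and
these laws tend to $\mu$. Hence $M_n(\Psi(\omega))\to\mu$.
\end{proof}

We turn to measures which are both strongly mixing and Gaussian. The positive result uses
the familiar Gaussian series along two-sided orbits (see \cite{Ag,BGMM}).

\begin{proposition}\label{above}
Let $T$ satisfy the criterion on a Hilbert space. There is a strongly mixing invariant
Gaussian measure $\mu$ with full support such that, for each admissible matrix $A$ with
$\liminf h(n)/\log n>0$, $\mu$-almost every vector is $A$-frequently hypercyclic.
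\end{proposition}

\begin{proof}
For $y\in X_0$, the number $K_y=\sup_{\lambda\in\T}\|\sum_m\lambda^my_m\|$ is finite
(complexify if necessary). Parseval's identity gives
\begin{equation}\label{pars}
\sum_{k\in\Z}\Big\|\sum_ma_my_{m+k}\Big\|^2\le K_y^2\sum_m|a_m|^2,
\end{equation}
and in particular $\sum_m\|y_m\|^2\le K_y^2$. Take a dense sequence in $X_0$, and rescale
its $q$th two-sided orbit into an orbit $(y^{(q)}_m)_m$ whose constant is at most
$2^{-q}$. Let $\mu$ be the law of $\Xi=\sum_{q,m}g_{q,m}y_m^{(q)}$, where the $g_{q,m}$
are independent standard Gaussian scalars. This measure has full support, and
$(X,\mu,T)$ is a factor of a Bernoulli shift.

Let $U$ be an open ball, $\psi(x)=\min(1,\operatorname{dist}(x,X\setminus U))$ and
$\theta=\int\psi\,d\mu>0$. Put $b_k=1/h(k)$. Then $b_k\le c/\log k\le1/2$ for some $c$
and all large $k$, and $\sum b_k=\infty$ by \eqref{prod}. Given $K\ge1$, let $w(m)$ be
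the least integer with $\sum_{m<k\le w(m)}b_k\ge K$, and set
\[
F_m=\sum_{m<k\le w(m)}b_k\psi(T^k\Xi).
\]
We have $\E F_m\ge\theta K$. By \eqref{pars} and the Cauchy--Schwarz inequality, $F_m$ is
a Lipschitz function of $(g_{q,m})$ for the $\ell^2$-norm. For large $m$, the square of
its Lipschitz constant is at most $\sum_{m<k\le w(m)}b_k^2\le2Kc/\log m$. The Gaussian
concentration inequality $\PP(F<\E F-t)\le\exp(-t^2/(2\operatorname{Lip}(F)^2))$ gives
\[
\PP(F_m<\theta K/2)\le m^{-\theta^2K/(16c)}.
\]
Fix $K$ so that this is summable. Almost surely $F_m\ge\theta K/2$ for all large $m$.

Given a large $n$, let $m$ be the largest integer with $w(m)\le n$. Then
$\sum_{m<k\le n}b_k\le K+1$, so $\varphi(m)\ge e^{-2(K+1)}\varphi(n)$ by \eqref{prod}.
Since $\alpha_k\ge b_k\varphi(m)$ for $k>m$, we obtain
$\underline d_A(N(\Xi,U))\ge e^{-2(K+1)}\theta K/2$. It remains to let $U$ range over a
countable base.
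\end{proof}

For the converse we need runs of small values of logarithmic length. For independent
variables such runs are classical \cite{ER}. The point of the next lemma is that no rate
of decay of the covariances is assumed.

\begin{lemma}\label{runs}
Let $(\xi_n)$ be a centred stationary real Gaussian sequence of variance $1$ whose
covariances tend to $0$. For every $\delta>0$ there is $C>1$ such that, for every
$L\in\N$ and every finite set $F\subset\N$ with $\#F\ge C^L$,
\[
\E\min_{n\in F}\frac1L\sum_{k=1}^L\xi_{n+k}^2\le\delta .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the spectral measure, so that
$\widehat\sigma(n)=\int\lambda^n\,d\sigma\to0$. Let $G$ be a rotation invariant complex
Gaussian random measure on $\T$ with control measure $\sigma$, and put
$\zeta_n=\int\lambda^n\,dG$. Since $(\sqrt2\operatorname{Re}\zeta_n)$ has the law of
$(\xi_n)$, it suffices to treat $|\zeta_n|^2$ in place of $\xi_n^2$. Fix an integer
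$K\ge7$ and put
\[
Q=KL,\quad\tau=2\pi/K,\quad\theta=1-e^{-\tau^2},\quad\kappa=\theta/4,\quad
\eta=(\theta\tau^2/16)^2 .
\]

\emph{Step 1: independent blocks.} Cut $\T$ into the arcs
$\Gamma_j=\{e^{2\pi i(j+t)/Q}:0\le t<1\}$, $0\le j<Q$. This defines a function
$t:\T\to[0,1)$. We keep only the indices with $\sigma_j=\sigma(\Gamma_j)>0$. Set
\[
\zeta_{j,r}(n)=\int_{\Gamma_j}\lambda^nt(\lambda)^r\,dG,\qquad
Y_j(n)=\sum_{r\ge0}\frac{\tau^{2r}}{r!}|\zeta_{j,r}(n)|^2 .
\]
The processes $Y_j$ are independent. We have $\E|\zeta_{j,r}(n)|^2\le\sigma_j$, hence
$\|Y_j(n)\|_{L^2}\le\sqrt2e\sigma_j\le4\sigma_j$. Expanding $e^{2\pi ikt/Q}$ gives
\[
\zeta_{n+k}=\sum_{r\ge0}\frac{(2\pi ik/Q)^r}{r!}\sum_je^{2\pi ijk/Q}\zeta_{j,r}(n).
\]
For $k\le L$ we have $2\pi k/Q\le\tau$. The Cauchy--Schwarz inequality in $r$ and
Parseval's identity on $\Z/Q\Z$ yield
\begin{equation}\label{sieve}
\frac1L\sum_{k=1}^L|\zeta_{n+k}|^2\le eK\sum_jY_j(n).
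\end{equation}

\emph{Step 2: on a large set, most blocks have small correlations.} Put
$\gamma_j(n)=\sigma_j^{-1}\int_{\Gamma_j}\lambda^n\,d\sigma$. Call $j$ \emph{free} for a
finite set $F$ if
\[
c_j(F)=(\#F)^{-2}\sum_{n,m\in F}|\gamma_j(n-m)|\le\eta .
\]
We claim that there is $C_1$, independent of $L$, such that $\#F\ge C_1^Q$ implies
$\sum_j\sigma_jc_j(F)\le\eta^2$. The indices which are not free for $F$ then have total
mass $\sum\sigma_j\le\eta$.

Suppose that $\sum_j\sigma_jc_j(F)>\eta^2$. For some $m\in F$, at least $\eta^2\#F/2$
points $n\in F$ satisfy $\sum_j\sigma_j|\gamma_j(n-m)|\ge\eta^2/2$. For each of them
choose numbers $\omega_j\in\{\pm1,\pm i\}$ with
$\operatorname{Re}(\omega_j\gamma_j(n-m))\ge|\gamma_j(n-m)|/2$. The same choice occurs on
a set $F'$ with $\#F'\ge4^{-Q}\eta^2\#F/2$. Averaging over $F'$, we get
\[
\frac{\eta^4}{16}\le\int\Big|\frac1{\#F'}\sum_{n\in F'}\lambda^n\Big|^2d\sigma
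\le\frac{\eta^4}{32}+\frac{N_0}{\#F'},
\]
where $N_0$ is the number of $n\in\Z$ with $|\widehat\sigma(n)|>\eta^4/32$. Thus
$\#F\le4^Q\cdot64N_0\eta^{-6}$, and $C_1=300N_0\eta^{-6}$ proves the claim.

\emph{Step 3: one selection.} Let $q_j(F)$ be the $\lceil\kappa\#F\rceil$th smallest of
the values $Y_j(n)$, $n\in F$. At least half of these values are greater than or equal to
$q_j(F)$. So $q_j(F)$ is at most twice their mean, and
\begin{equation}\label{q1}
\|q_j(F)\|_{L^2}\le8\sigma_j .
\end{equation}
Now let $j$ be free for $F$, and let
$F^*=\{n\in F:|\zeta_{j,0}(n)|^2\le\tau^2\sigma_j\}$. Each point of $F$ lies in $F^*$
with probability $\theta$. By Gebelein's inequality, the correlation of two functions of
$\zeta_{j,0}(n)$ and of $\zeta_{j,0}(m)$ is at most $|\gamma_j(n-m)|$. So $\#F^*/\#F$ has
variance at most $\eta$, and
\[
\PP(\#F^*<\theta\#F/2)\le4\eta/\theta^2 .
\]
Outside this event, at least $\theta\#F/4$ points of $F^*$ satisfy $Y_j(n)\ge q_j(F)$,
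whence
\[
q_j(F)\le\frac4{\theta\#F}\sum_{n\in F^*}Y_j(n).
\]
Write $\zeta_{j,r}(n)$ as a multiple of $\zeta_{j,0}(n)$ plus an independent centred
variable. Since $\tau\le1$, we see that $\E(|\zeta_{j,r}(n)|^2\mid n\in F^*)\le\sigma_j$.
Hence
\[
\E\big(Y_j(n)\one_{n\in F^*}\big)\le\theta\sigma_j(\tau^2+e^{\tau^2}-1)
\le3\theta\tau^2\sigma_j .
\]
Using \eqref{q1} and the Cauchy--Schwarz inequality on the exceptional event, we conclude
that
\begin{equation}\label{q2}
\E q_j(F)\le12\tau^2\sigma_j+16\sigma_j\sqrt\eta/\theta=13\tau^2\sigma_j .
\end{equation}

\emph{Step 4: successive selections.} Put $C=(C_1/\kappa)^K$ and start from a set $F$
with $\#F\ge C^L$. At each stage pick the least unused index $j$ which is free for the
current set $F'$, or the least unused index if none is free. Reveal the process $Y_j$,
and keep the $\lceil\kappa\#F'\rceil$ points of $F'$ where it is smallest. Continue until
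all indices are used.

Conditionally on the earlier stages, the process about to be revealed has its original
law, so \eqref{q1} and \eqref{q2} apply. All the current sets have at least $C_1^Q$
points. By Step 2, the first time that no unused index is free, the unused indices have
total mass at most $\eta$. A point $n$ of the final set has $Y_j(n)$ bounded by the
corresponding $q_j(F')$ for every $j$. Therefore
\[
\E\min_{n\in F}\sum_jY_j(n)\le13\tau^2+8\eta\le21\tau^2 .
\]
By \eqref{sieve}, the expectation to be estimated is at most $84\pi^2e/K$, which is small
when $K$ is large.
\end{proof}

Call the weights \emph{regular} if $H\le h\le cH$ for some constant $c$ and some
non-decreasing sequence $H$ of positive integers. The weights of $\widetilde B_s$, $B_1$
and $\widetilde D_s$ are regular.

\begin{theorem}\label{threshold}
Let $A$ be an admissible matrix with regular weights. If $\liminf h(n)/\log n=0$, the
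$A$-frequently hypercyclic vectors of any operator on a separable Fr\'echet space form a
null set for every strongly mixing invariant Gaussian measure.

Consequently, let $T$ satisfy the criterion on a Hilbert space. Its $A$-frequently
hypercyclic vectors carry a strongly mixing invariant Gaussian measure if and only if
$\liminf h(n)/\log n>0$.
\end{theorem}

\begin{proof}
By Proposition \ref{above}, only the first assertion needs a proof. Let $\mu\ne\delta_0$
be such a measure, and let $f$ be a continuous real-linear functional of variance $1$.
Lemma \ref{runs} applies to $\xi_n=f(T^nx)$. Fix $K\in\N$ and $\delta>0$, and let $C$ be
the constant of that lemma.

There are arbitrarily large $N$ with $C^{KH(2N)}\le\sqrt N$. The sequence $H$ is equal to
a constant $H_0$ on some interval of at least $N/H(2N)$ integers of $[N,2N]$. Put
$L=KH_0$, and let $F$ be the set of $n$ such that $[n,n+L]$ lies in this interval. For
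$N$ large, $\#F\ge\sqrt N\ge C^L$. Let $U=\{|f|>1\}$. For $n\in F$, identity \eqref{prod}
gives $\varphi(n)/\varphi(n+L)\le e^{-K/c}$, and $\alpha_{n+k}/\varphi(n+L)\le1/H_0$ for
$1\le k\le L$. Hence
\[
\frac1{\varphi(n+L)}\sum_{k\le n+L}\alpha_k\one_U(T^kx)
\le e^{-K/c}+\frac KL\sum_{k=1}^L\xi_{n+k}^2 .
\]
So the infimum of the weighted averages of index at least $N$ has expectation at most
$e^{-K/c}+K\delta$. Letting $N\to\infty$, we get
$\int\underline d_A(N(x,U))\,d\mu\le e^{-K/c}+K\delta$. Now let $\delta\to0$, and then
$K\to\infty$.
\end{proof}

\section{Gaussian ergodic operators which are not $A$-frequently hypercyclic}
\label{examples}

All spaces are complex in this section. We first show that the condition $h(n)\to\infty$
cannot be relaxed for monotone weights. The operator below is in the spirit of the
uniformly rigid operators of Eisner and Grivaux \cite{EG}.

\begin{lemma}\label{rigid}
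For every strictly increasing sequence $(n_i)$ in $\N$, there is a perfectly spanning
operator $T$ on $\ell^2$ such that each power $T^m$ lies in the norm closure of
$\{T^{n_i}:i\ge1\}$.
\end{lemma}

\begin{proof}
We use the map $k\mapsto k^-$ of Section \ref{gauss}. Say that $j$ \emph{descends} from
$k$ if $k$ occurs in the chain $j,j^-,(j^-)^-,\dots,1$. Put $u_1=e_1$ and
$u_k=u_{k^-}+2^{-k}e_k$, where $(e_k)$ is the canonical basis. These vectors span a dense
subspace. For $k\ge2$ define a bounded operator $Q_k$ by $Q_ke_k=2^ku_k$, by $Q_ke_j=e_j$
if $j\ne k$ descends from $k$, and by $Q_ke_j=0$ otherwise. Then $Q_ku_j=u_j$ if $j$
descends from $k$, and $Q_ku_j=0$ if not.

Let $M$ be the matrix of Ces\`aro means along $(n_i)$. For an $M$-independent tuple
$(\lambda_1,\dots,\lambda_k)$ put
\[
T_1=\lambda_1I,\qquad T_k=T_{k-1}+(\lambda_k-\lambda_{k^-})Q_k .
\]
Then $T_ku_j=\lambda_au_j$, where $a$ is the first term of the chain of $j$ which is at
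most $k$. So $\prod_{j\le k}(T_k-\lambda_j)=0$, and
$T_k^n=\sum_{j\le k}\lambda_j^nP_{k,j}$ with bounded projections $P_{k,j}$. By Lemma
\ref{weyl}, for each $m\le k$ there is an index $i=i(k,m)$ such that
\begin{equation}\label{rig}
\|T_k^{n_i}-T_k^m\|<1/k .
\end{equation}
By Lemma \ref{weyl} and Example \ref{ex}(5), each new $\lambda_l$ may be taken as close
to $\lambda_{l^-}$ as we wish. We take it so close that
$|\lambda_l-\lambda_{l^-}|+\|T_l-T_{l-1}\|\le2^{-l}$, and that the finitely many earlier
inequalities \eqref{rig} remain true with $T_l$ in place of $T_k$. The limit
$T=\lim T_l$ has the required approximation property, and $Tu_k=\lambda_ku_k$.

The closure $Z$ of $\{(\lambda_k,u_k):k\ge1\}$ in $\T\times\ell^2$ consists of pairs with
$Tu=\lambda u$. Each $(\lambda_k,u_k)$ is the limit of the pairs $(\lambda_l,u_l)$ with
$l^-=k$, and the $\lambda_l$ are distinct. So each set $Z\cap(\{\lambda\}\times\ell^2)$
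is nowhere dense in $Z$. By Baire's theorem, removing countably many of these sets leaves
a dense subset of $Z$. Hence $T$ is perfectly spanning.
\end{proof}

\begin{theorem}\label{sharp}
For an admissible matrix $A$ with eventually monotone weights, the following assertions
are equivalent:
\begin{enumerate}[(i)]
\item $\alpha_n/(\alpha_1+\dots+\alpha_n)\to0$;
\item every perfectly spanning operator on a separable Fr\'echet space has an $A$-ergodic
Gaussian measure with full support;
\item every perfectly spanning operator on $\ell^2$ is $A$-frequently hypercyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{port}, it remains to disprove (iii) when (i) fails.
In that case the weights are unbounded, hence eventually non-decreasing, and
$\alpha_{n_i}\ge\delta\varphi(n_i)$ for some $\delta>0$ along a sequence $(n_i)$. Thus
$\varphi(n_i+r)\ge(1+r\delta)\varphi(n_i)$ for all $r$ and all large $i$. It follows
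that, if $\underline d_A(E)>0$, there is $r$ such that $E$ meets $(n_i,n_i+r]$ for all
large $i$.

Let $T$ be given by Lemma \ref{rigid}, and suppose that $x$ is $A$-frequently
hypercyclic. Taking for $E$ the set of visits to the unit ball, we get
$\sup_i\|T^{n_i}T^rx\|<\infty$ for some $r$. The same bound then holds for all
$\|T^mT^rx\|$. So the orbit of $x$ is bounded, which is absurd.
\end{proof}

Our second example shows that, without an assumption on the space, Gaussian ergodicity is
not enough.

\begin{proposition}\label{lpex}
Let $2<p<\infty$, and let $A$ be an admissible matrix with $h(n)=o(n)$. There is an
operator on $\ell^p$ which has an ergodic Gaussian measure with full support and is not
$A$-frequently hypercyclic.
\end{proposition}

\begin{proof}
\emph{The space.} Fix $0<\varepsilon<1/2-1/p$. Put $d_0=1$ and $d_k=2^{k!}$ for $k\ge1$,
and let $\mathcal D_k$ be the partition of $[0,1)$ into $d_k$ equal intervals. Let $X$ be
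the space of finitely additive complex functions $x$ on finite unions of dyadic intervals
such that
\[
\|x\|^p=\sum_{k\ge0}a_k(x)^p<\infty,\qquad
a_k(x)=d_k^\varepsilon\Big(\sum_{J\in\mathcal D_k}|x(J)|^p\Big)^{1/p}.
\]
For $J\in\mathcal D_k$ contained in $I\in\mathcal D_{k-1}$, put
$x'(J)=x(J)-x(I)d_{k-1}/d_k$, and put $x'=x$ on $\mathcal D_0$. Then
\[
|a_k(x)-a_k(x')|\le(d_k/d_{k-1})^{\varepsilon+1/p-1}a_{k-1}(x)\le2^{-1/2}a_{k-1}(x).
\]
So $x\mapsto x'$ is an isomorphism onto the subspace of a weighted $\ell^p$ formed by the
families whose sum over the children of each interval vanishes. Subtracting means is a
bounded projection onto this subspace. By Pe\l czy\'nski's theorem
\cite[Theorem 2.a.3]{LT}, $X$ is isomorphic to $\ell^p$. The same isomorphism shows that
the measures with dyadic step densities are dense in $X$.

The complex Brownian increments $W$ belong to $X$ almost surely, because $\E\|W\|^p$ is a
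constant multiple of $\sum_kd_k^{\varepsilon p+1-p/2}<\infty$. Their law $\mu$ has full
support, since its Cameron--Martin space contains all step densities.

\emph{The operator.} For $k\ge1$ let $\theta_k$ be a real function, constant on the
intervals of $\mathcal D_k$, whose $d_k$ values $\theta_k(J)$ are rationally independent.
By Kronecker's theorem there is $R_k$ such that the points $(e^{is\theta_k(J)})_J$,
$1\le s\le R_k$, are $1/d_k$-dense in $\T^{d_k}$ for the supremum norm. Choose
$0<\gamma_k<1$ with $\gamma_k\|\theta_k\|_\infty\le1/d_k$. Put $\Lambda_0=1$ and
$\Lambda_k=\Lambda_{k-1}e^{i\theta_k/N_k}$, and let $T_k$ be multiplication by
$\Lambda_k$ on $X$. Multiplication by a $\mathcal D_k$-step function $g$ has norm
$O_k(\|g\|_\infty)$, so $\|T_k-T_{k-1}\|\to0$ as $N_k\to\infty$. We choose the integers
$N_k$ successively, so large that
\begin{enumerate}[(a)]
\item $\sum_{n/N_k\in[s,s+\gamma_k]}1/h(n)\ge k$ for all $s\in[1,R_k]$, which is possible
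as $h(n)=o(n)$;
\item $T=\lim T_k$ exists in norm, and $\|T^n-T_k^n\|\le1/k$ for $n\le(R_k+1)N_k$;
\item each $\Lambda_k$ takes $d_k$ distinct values, and the uniform limit
$\Lambda=\lim\Lambda_k$ maps distinct intervals of $\mathcal D_k$ onto disjoint sets.
\end{enumerate}
Almost surely $(TW)(J)=\int_J\Lambda\,dW$. Thus $(X,\mu,T)$ is the Gaussian system
associated with the unitary operator of multiplication by $\Lambda$ on $L^2(0,1)$. By (c)
this operator has no eigenvalue, so the system is ergodic \cite[Chapter 14]{CFS}.

\emph{The gaps.} Let $\|x\|\le1$, so that $|x(J)|\le d_k^{-\varepsilon}$ for
$J\in\mathcal D_k$. There are $\omega_J\in\T$ with
$|\sum_{J\subset I}\omega_Jx(J)|\le d_k^{-\varepsilon}$ for each $I\in\mathcal D_{k-1}$:
direct each new term opposite to the current partial sum. For some $s\in[1,R_k]$ we have
$|e^{it\theta_k(J)}-\omega_J|\le2/d_k$ for all $J$ and all $t\in[s,s+\gamma_k]$. Let
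$f(x)=x([0,1))$. If $n/N_k\in[s,s+\gamma_k]$, then
\[
|f(T^nx)|\le\frac1k+\sum_{I\in\mathcal D_{k-1}}
\Big|\sum_{J\in\mathcal D_k,\,J\subset I}e^{in\theta_k(J)/N_k}x(J)\Big|
\le\frac1k+3d_{k-1}d_k^{-\varepsilon},
\]
and this bound tends to $0$. By homogeneity, for every $x\in X$ and all large $k$, the
set $N(x,\{|f|>1\})$ misses an interval of integers $(a,b]$ as in (a). By \eqref{prod} we
have $\varphi(a)/\varphi(b)\le e^{-k}$. So this set has lower $A$-density $0$.
\end{proof}

Since $\ell^p$ has cotype $2$ for $p\le2$, Corollary \ref{cotype} and Proposition
\ref{lpex} give our last result. It applies to $\widetilde B_s$, $B_1$,
$\widetilde D_s$, and to the weights $e^{k^r}$ with $0<r<1$.

\begin{theorem}\label{lp}
Let $1\le p<\infty$, and let $A$ be given by eventually monotone weights with
$h(n)\to\infty$ and $h(n)=o(n)$. Every operator on $\ell^p$ having an ergodic Gaussian
measure with full support is $A$-frequently hypercyclic if and only if $p\le2$.
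\end{theorem}

\begin{thebibliography}{99}
\bibitem{Ag} K. Agneessens, \emph{Frequently hypercyclic random vectors},
arXiv:2204.10091.
\bibitem{BaG} C. Badea, S. Grivaux, \emph{Unimodular eigenvalues, uniformly distributed
sequences and linear dynamics}, Adv. Math. 211 (2007).
\bibitem{BG1} F. Bayart, S. Grivaux, \emph{Frequently hypercyclic operators}, Trans.
Amer. Math. Soc. 358 (2006).
\bibitem{BG2} F. Bayart, S. Grivaux, \emph{Invariant Gaussian measures for operators on
Banach spaces and linear dynamics}, Proc. London Math. Soc. 94 (2007).
\bibitem{BGMM} F. Bayart, S. Grivaux, \'E. Matheron, Q. Menet, \emph{Hereditarily
frequently hypercyclic operators and disjoint frequent hypercyclicity}, arXiv:2409.07103.
\bibitem{BM} F. Bayart, \'E. Matheron, \emph{Mixing operators and small subsets of the
circle}, arXiv:1112.1289.
\bibitem{BMPP} J. B\`es, Q. Menet, A. Peris, Y. Puig, \emph{Recurrence properties of
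hypercyclic operators}, arXiv:1410.1349.
\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.
\bibitem{BoGE} A. Bonilla, K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators
and vectors}, Ergodic Theory Dynam. Systems 27 (2007).
\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai, \emph{Ergodic Theory}, Springer,
1982.
\bibitem{EG} T. Eisner, S. Grivaux, \emph{Hilbertian Jamison sequences and rigid
dynamical systems}, J. Funct. Anal. 261 (2011).
\bibitem{ER} P. Erd\H os, A. R\'enyi, \emph{On a new law of large numbers}, J. Analyse
Math. 23 (1970).
\bibitem{EM1} R. Ernst, A. Mouze, \emph{A quantitative interpretation of the frequent
hypercyclicity criterion}, arXiv:1611.04368.
\bibitem{EM2} R. Ernst, A. Mouze, \emph{Frequent universality criterion and densities},
arXiv:1807.04171.
\bibitem{Gr} S. Grivaux, \emph{A new class of frequently hypercyclic operators},
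arXiv:1001.2026.
\bibitem{GM} S. Grivaux, \'E. Matheron, \emph{Invariant measures for frequently
hypercyclic operators}, arXiv:1403.4555.
\bibitem{Je} R. I. Jewett, \emph{The prevalence of uniquely ergodic systems}, J. Math.
Mech. 19 (1970).
\bibitem{KN} L. Kuipers, H. Niederreiter, \emph{Uniform Distribution of Sequences},
Wiley, 1974.
\bibitem{LT} J. Lindenstrauss, L. Tzafriri, \emph{Classical Banach Spaces I}, Springer,
1977.
\bibitem{Lo} G. G. Lorentz, \emph{A contribution to the theory of divergent sequences},
Acta Math. 80 (1948).
\bibitem{MP} M. Murillo-Arcila, A. Peris, \emph{Strong mixing measures for linear
operators and frequent hypercyclicity}, arXiv:1303.0322.
\end{thebibliography}
\end{document}
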